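\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theoremint}{Theorem}[section]
\newtheorem{corollaryint}[theoremint]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampleint}[theoremint]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Specialization of Fano type varieties]{Specialization of Fano type varieties\\ in families of log Calabi--Yau pairs}
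\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in every dimension, that being of Fano type is preserved under specialization in equisingular families of log canonical Calabi--Yau pairs. The reason is that in such a family an augmented base locus cannot acquire an lc center on a special fiber. For a log smooth family whose generic fiber is of Fano type, it follows that the anticanonical models of all fibers are klt and bounded. The opposite implication, from the special fiber to the generic one, fails in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over the field $\C$ of complex numbers unless stated otherwise. By Choi--Hwang--Park \cite[Theorem 1.1]{CHP} and Cascini--Gongyo \cite[Theorem 1.1]{CG}, a $\Q$-Gorenstein projective variety $X$ is of Fano type exactly when $-K_X$ is big, the ring $R(-K_X)$ is finitely generated, and the anticanonical model $\Proj R(-K_X)$ is klt. It is natural to ask how these conditions vary in a family. Bigness passes from the generic fiber to a special fiber by semicontinuity. Semicontinuity gives no such control of the other two conditions, and the limit of a klt boundary can be arbitrarily singular.

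Our first result shows that all three conditions specialize as soon as one \emph{log canonical} Calabi--Yau boundary specializes without acquiring new lc centers.

\begin{theoremint}\label{main}
Let $f:X\to T$ be a projective morphism with connected fibers from a normal variety onto a smooth curve, and let $X_0=f^*(0)$ be a fiber. Let $\Delta$ be an effective $\Q$-divisor such that $K_X+\Delta\sim_{\Q,T}0$ and $(X,\Delta+X_0)$ is lc. Assume that this pair has a dlt blow-up whose fiber over $0$ is irreducible. If the geometric generic fiber of $f$ is of Fano type, then the following hold over a neighborhood of $0$.
\begin{enumerate}
\item There is an effective $\Q$-divisor $\Gamma$, big over $T$, such that $(X,X_0+\Gamma)$ is plt and $K_X+\Gamma\sim_{\Q,T}0$.
\item The fiber $X_0$ is a normal variety of Fano type.
\end{enumerate}
\end{theoremint}

The assumption on the dlt blow-up holds if $(X,\Delta+X_0)$ is dlt and $X_0$ is irreducible. It also holds if $(X,\Delta)$ has a simultaneous log resolution (Remark \ref{simul}). There is no restriction on the dimension or on the number and depth of the lc centers, and $-K_X$ need not be nef on any fiber.

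We deduce Theorem \ref{main} from a statement about arbitrary divisors. See Definition \ref{family} for dlt and log smooth Calabi--Yau families.

\begin{theoremint}\label{base}
Let $(X,\Delta)\to T\ni 0$ be a $\Q$-factorial dlt Calabi--Yau family with generic fiber $X_\eta$, and let $L$ be a $\Q$-divisor on $X$. Suppose that $L|_{X_\eta}$ is big and that $\B_+(L|_{X_\eta})$ contains no lc center of $(X_\eta,\Delta_\eta)$. Then, after shrinking $T$ around $0$, we can write
$$L\sim_{\Q,T}A+G,$$
where $A$ is ample over $T$ and $G$ is effective and contains no lc center of $(X,\Delta+X_0)$. In particular, $L|_{X_0}$ is big and $\B_+(L|_{X_0})$ contains no lc center of $(X_0,\Delta_0)$.
\end{theoremint}

Without the Calabi--Yau condition this is false, since a stratum of the boundary can simply move into the base locus (Example \ref{notcy}).

Theorem \ref{main} applies to every fiber, and this makes Noetherian induction available.

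\begin{corollaryint}\label{uniform}
Let $(X,\Delta)\to T$ be a log smooth Calabi--Yau family over a variety of any dimension, and suppose that its geometric generic fiber is of Fano type.
\begin{enumerate}
\item Every closed fiber $X_t$ is of Fano type. In particular, it is a Mori dream space.
\item There is an integer $N>0$ such that every $X_t$ has a klt boundary $\Gamma_t$ with $N(K_{X_t}+\Gamma_t)\sim0$.
\item The anticanonical models of all the $X_t$ form a bounded family of klt Fano varieties.
\end{enumerate}
\end{corollaryint}

We also show that, along the lc places of $\Delta$, the singularities of the anticanonical model can only improve under specialization (Corollary \ref{improve}). If $\Delta$ is reduced and the generic open variety $X_\eta\setminus\Delta_\eta$ is affine, then the ring of regular functions on every $X_t\setminus\Delta_t$ is finitely generated and klt (Corollary \ref{affine}).

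Let us compare these results with earlier work. Choi, Li and Zhou \cite{CLZ} prove that the cones of divisors and the Mori chambers in a family of Fano type varieties become constant after a dominant generically finite base change. Such a base change discards the special fibers that we study here. They also ask whether a Zariski dense set of Fano type fibers forces the generic fiber to be of Fano type \cite[Question 1.1]{CLZ}. This is the characteristic zero analogue of the question of Schwede and Smith \cite{SS} whether globally $F$-regular type implies Fano type. Partial answers are given in \cite{CLZ}, \cite{K1}, \cite{K2} and \cite{AA}, and the corresponding statement for Mori dream spaces is false \cite{LN}. \emph{We do not settle either question.} Both go from special fibers to the generic fiber, whereas Theorem \ref{main} goes the other way. The two directions behave differently: a single special fiber of Fano type does not suffice, even in a log smooth Calabi--Yau family (Example \ref{notopen}).

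The proof follows the method of running a minimal model program on the total space and watching its effect on one fiber, as in \cite{dFH} and \cite{HMX}. In those papers the special fiber is controlled by a boundary whose singularities are mild along that fiber. Here the klt boundary that drives the program may be very singular along $X_0$. We control the steps instead by Proposition \ref{key}: a crepant birational morphism from a dlt pair that contracts no lc center is an isomorphism at the generic point of every lc center. This rests on Ambro's seminormality theorem \cite{A}. To pass from Theorem \ref{base} to Theorem \ref{main} we blow up strata, in the spirit of Tevelev's tropical compactifications \cite{T}. For other recent results on the orders of sections along the lc places of Calabi--Yau pairs, see Blum and Liu \cite{BL}.

Section \ref{prelim} fixes the terminology and states the results that we quote. In Section \ref{crepant} we study crepant morphisms near lc centers. Theorem \ref{base} is proved in Section \ref{basesec}, and Theorem \ref{main} and its corollaries in Section \ref{mainsec}. Section \ref{examples} contains the examples.

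\section{Preliminaries}\label{prelim}

We use the terminology of \cite{KM}. A divisor is said to \emph{contain} a subvariety if its support does.

\subsection{Stable base loci}
Let $D$ be a $\Q$-Cartier $\Q$-divisor on a normal projective variety over a field of characteristic zero. Its stable base locus is denoted by $\B(D)$. Its \emph{augmented base locus} is $\B_+(D)=\B(D-A)$, where $A$ is a sufficiently small ample $\Q$-divisor.

Given finitely many subvarieties, $D$ is big with none of them in $\B_+(D)$ if and only if $D\sim_\Q A+G$, where $A$ is ample and $G$ is effective and contains none of them. In that case we may take for $A$ a small multiple of any given ample divisor.

\subsection{Log pairs}
Let $(X,B)$ be an lc pair with $B\geq 0$. An \emph{lc place} is a prime divisor $E$ over $X$ with discrepancy $a(E;X,B)=-1$. Its center on $X$ is an \emph{lc center}. The pair is \emph{dlt} if it has simple normal crossings (snc) at the generic point of every lc center. A \emph{dlt blow-up} of $(X,B)$ is a projective birational morphism $d:X_d\to X$ with $X_d$ $\Q$-factorial, such that all exceptional divisors are lc places and the crepant pull back $(X_d,B_d)$ is dlt.

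We use the following facts.

\begin{theorem}\label{centers}
Let $(X,B)$ be an lc pair.
\begin{enumerate}
\item The intersection of two lc centers is a union of lc centers. Every union of lc centers, with its reduced structure, is seminormal \textup{(\cite{A}, \cite[Theorem 9.1]{F})}.
\item If $(X,B)$ is dlt, then its lc centers are the irreducible components of the intersections of components of $\lfloor B\rfloor$, and they are normal \textup{(\cite[Theorem 4.16]{Ko})}.
\item If $(X,B)$ is dlt, then it has a log resolution which is an isomorphism over the generic point of every lc center \textup{(\cite{Sz})}.
\end{enumerate}
\end{theorem}

If $(X,B)$ is dlt and an effective $\Q$-Cartier divisor $G$ contains no lc center, then $(X,B+\epsilon G)$ is dlt for small $\epsilon>0$. A dlt pair with $\lfloor B\rfloor$ irreducible is plt \cite[Proposition 5.51]{KM}.

We need two cases of the minimal model program (MMP).

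\begin{theorem}\label{mmp}
Let $(X,B)$ be a $\Q$-factorial dlt pair, projective over a normal quasi-projective variety $Z$.
\begin{enumerate}
\item Suppose that $(X,B)$ is klt and that $B$ and $K_X+B$ are big over $Z$. Then a $(K_X+B)$-MMP over $Z$ with scaling of an ample divisor ends with a model on which the transform of $K_X+B$ is semiample over $Z$ \textup{(\cite[Corollaries 1.4.2 and 3.9.2]{BCHM})}.
\item Suppose that $X\to Z$ is birational and that $K_X+B\sim_{\Q,Z}E$ with $E$ effective and exceptional over $Z$. Then such an MMP terminates and contracts exactly the components of $E$ \textup{(\cite[Theorem 3.4]{B1})}.
\end{enumerate}
\end{theorem}

\subsection{Varieties of Fano type}
A normal projective variety $X$ is \emph{of Fano type} if there is an effective $\Q$-divisor $\Gamma$ such that $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is ample. It is equivalent to require that $-(K_X+\Gamma)$ be nef and big. It is also equivalent to require that $\Gamma$ be big and $K_X+\Gamma\sim_\Q0$. The property descends along birational morphisms of normal varieties. For these facts see \cite[Lemma-Definition 2.6 and Lemma 2.8]{PS}. A $\Q$-factorial variety of Fano type is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.

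Suppose that the geometric generic fiber of a family is of Fano type. Averaging the Galois conjugates of a boundary, we see that the generic fiber is of Fano type over its own field of definition. Spreading out, we see that the fibers over a dense open set are of Fano type. Conversely, the geometric generic fiber is isomorphic as a scheme to a very general closed fiber. Thus it is of Fano type if all closed fibers are.

\subsection{Calabi--Yau families}

\begin{definition}\label{family}
Let $f:X\to T$ be a projective surjective morphism of varieties with connected fibers, and let $\Delta$ be an effective $\Q$-divisor on $X$.
\begin{enumerate}
\item Suppose that $T$ is a smooth curve and $0\in T$. We call $(X,\Delta)\to T\ni0$ a \emph{dlt Calabi--Yau family} if $X_0=f^*(0)$ is irreducible, $(X,\Delta+X_0)$ is dlt, and $K_X+\Delta\sim_{\Q,T}0$. We define $\Delta_0$ by adjunction: $K_{X_0}+\Delta_0=(K_X+\Delta+X_0)|_{X_0}$.
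\item We call $(X,\Delta)\to T$ a \emph{log smooth Calabi--Yau family} if $f$ is smooth, $\Supp\Delta$ is a relative snc divisor, the coefficients of $\Delta$ are at most $1$, and $K_{X/T}+\Delta\sim_{\Q,T}0$.
\end{enumerate}
\end{definition}

The base change of a log smooth family to a smooth curve is a dlt family at every point.

In a dlt family, no lc center of $(X,\Delta)$ lies in $X_0$, because $(X,\Delta+X_0)$ is lc. We always shrink $T$ around $0$ so that $T$ is affine, all fibers are irreducible, and all lc centers of $(X,\Delta)$ dominate $T$. We call these lc centers \emph{horizontal}.

\begin{remark}\label{simul}
Let $(X,\Delta+X_0)$ be lc. Suppose that $(X,\Delta)$ has a log resolution $W\to X$ such that $W$ is smooth over $T$ and the strict transform of $\Delta$ together with the exceptional divisors is a relative snc divisor. Give the exceptional divisors and the fiber $W_0$ coefficient $1$, and apply Theorem \ref{mmp}(2) over $X$. The result is a dlt blow-up with irreducible fiber over $0$.
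\end{remark}

\section{Crepant morphisms and lc centers}\label{crepant}

This section contains the geometric input. The first two statements are used for Theorem \ref{base}, and the third reduces Theorem \ref{main} to it.

\subsection{Contractions}
In general a subvariety can lie in the exceptional locus of a birational morphism without being contracted, as every point of that locus does. For the lc centers of a dlt pair, taken all together, this cannot happen.

\begin{proposition}\label{key}
Let $(X,B)$ be a dlt pair. Let $g:X\to Z$ be a projective birational morphism to a normal variety such that $K_X+B\sim_{\Q,Z}0$. Suppose that $\dim g(W)=\dim W$ for every lc center $W$. Then $g$ is an isomorphism at the generic point of every lc center.
\end{proposition}

\begin{proof}
The pair $(Z,g_*B)$ is lc, and its lc centers are the images of those of $(X,B)$. By a \emph{stratum} we mean an lc center of $(X,B)$ or $X$ itself. We prove the assertion for all strata $W$ by induction on the codimension $r$. The case $r=0$ is clear.

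Let $r\geq1$, let $w$ be the generic point of $W$, and put $z=g(w)$. Let $D_1,\dots,D_r$ be the components of $\lfloor B\rfloor$ through $w$. Their local equations $x_1,\dots,x_r$ generate the maximal ideal $\m_w$ of $\OO_{X,w}$.

Fix $i$. Let $S$ be the stratum defined near $w$ by the equations $x_j=0$ for $j\neq i$, and put
$$P=g(S),\qquad Q=g(D_i).$$
By induction, $g$ is an isomorphism at the generic point of $S$. Since $g$ has connected fibers, it follows that $S\to P$ is birational and $P\not\subseteq Q$. By hypothesis $\dim g(W)=\dim P-1$. Thus $R=\OO_{P,z}$ is a one-dimensional local domain. Let $\m$ be its maximal ideal.

Both $P$ and $P\cup Q$ are seminormal. For $r\geq2$ this is Theorem \ref{centers}(1), and for $r=1$ both are equal to $Z$. We draw one consequence from each.

First, the scheme-theoretic intersection $P\cap Q$ is reduced. Indeed, the inclusion
$$\OO_{P\cup Q}=\OO_P\times_{\OO_{P\cap Q}}\OO_Q\ \subseteq\ \OO_P\times_{\OO_{(P\cap Q)_{\rm red}}}\OO_Q$$
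is a finite extension of reduced rings which induces a bijection on points and isomorphisms on residue fields. By seminormality it is an equality. Since $z\in Q$ and $P\not\subseteq Q$, the ideal $I_Q\subseteq\OO_{Z,z}$ therefore satisfies $I_QR=\m$.

Secondly, let $\widetilde R$ be the normalization of $R$, and let $J$ be its Jacobson radical. The extension $R\subseteq R+J$ again induces a bijection on points and isomorphisms on residue fields. Hence $J=\m$. The discrete valuation ring $\OO_{S,w}$ dominates $R$ and has the same fraction field, so it is a localization of $\widetilde R$. Consequently $\m$ generates its maximal ideal.

Combining the two statements, we find $h_i\in I_Q$ whose pull back to $S$ is a uniformizer at $w$. Since $g^*h_i$ vanishes on $D_i$, we have $g^*h_i=u_ix_i$ for some $u_i\in\OO_{X,w}$. Restricting to $S$ shows that $u_i$ is a unit.

This holds for every $i$, so $\m_z\OO_{X,w}=\m_w$. The residue field extension at $w$ is finite, because $\dim g(W)=\dim W$. Thus $w$ is an isolated point of its fiber, and Zariski's main theorem completes the induction.
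\end{proof}

In a family, the hypothesis of Proposition \ref{key} can be checked on the generic fiber. This is where the irreducibility of $X_0$ is needed.

\begin{lemma}\label{vertical}
Let $(X,\Delta)\to T\ni 0$ be a dlt Calabi--Yau family, and let $g:X\to Z$ be a birational morphism over $T$ to a normal variety projective over $T$. If $\Exc(g)$ contains no horizontal lc center, then it contains no lc center of $(X,\Delta+X_0)$.
\end{lemma}

\begin{proof}
By Proposition \ref{key}, it suffices to show that $\dim g(W)=\dim W$ for every lc center $W$ of $(X,\Delta+X_0)$. This is clear if $W$ is horizontal, so let $W\subseteq X_0$. By Theorem \ref{centers}(2), $W$ is an irreducible component of $V\cap X_0$, where $V$ is either $X$ or a horizontal lc center. Moreover, $V$ and $X_0$ are normal.

The irreducible components of $V\cap X_0$ are pairwise disjoint. Otherwise, by Theorem \ref{centers}(1), two of them would contain a common lc center. At its generic point the pair is snc, so $V\cap X_0$ is smooth there, which is a contradiction. Thus $W$ is a connected component of the fiber of $V\to T$ over $0$.

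Let $V'$ be the normalization of $g(V)$. The morphism $V\to V'$ is proper and birational, and hence has connected fibers. So the image of $W$ is a connected component of the fiber of $V'\to T$ over $0$. That fiber is a Cartier divisor on $V'$, and it has pure dimension $\dim V-1=\dim W$.
\end{proof}

\subsection{Blow-ups of strata}
The next lemma moves a divisor off the horizontal lc centers without breaking the special fiber into components.

\begin{lemma}\label{toroidal}
Let $(X,\Delta)\to T\ni0$ be a dlt Calabi--Yau family, and let $G$ be an effective $\Q$-Cartier $\Q$-divisor on $X$. Then there are a $\Q$-factorial dlt Calabi--Yau family $(X',\Delta')\to T\ni 0$ and a projective birational morphism $\pi:X'\to X$ over $T$ with the following properties.
\begin{enumerate}
\item $K_{X'}+\Delta'=\pi^*(K_X+\Delta)$, and every $\pi$-exceptional divisor is a component of $\lfloor\Delta'\rfloor$.
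\item $\pi^*G=G'+F$, where $F\geq0$ is supported on $\lfloor\Delta'\rfloor$ and $G'\geq0$ contains no horizontal lc center.
\end{enumerate}
If the family is log smooth, then $\pi$ can be taken to be a sequence of blow-ups of strata of the reduced boundary, and $(X',\Delta')$ is again log smooth over $T$.
\end{lemma}

\begin{proof}
Take a log resolution $\mu:W\to X$ of $(X,\Delta+X_0)$ as in Theorem \ref{centers}(3). In the log smooth case take $W=X$. Write
$$K_W+\Delta_W+W_0=\mu^*(K_X+\Delta+X_0),$$
where $W_0$ is the strict transform of $X_0$. The part $D$ of $\Delta_W$ with coefficient $1$ is the strict transform of $\lfloor\Delta\rfloor$, and all its strata dominate $T$. Blowing up a stratum of $D$ preserves the snc condition and adds a component of coefficient $1$. The strata of the new divisor still dominate $T$.

We may assume that $G$ is Cartier. Let $S$ be a stratum of $D$, defined at its generic point by local equations $x_1,\dots,x_r$ of components of $D$. Expand a local equation of $\mu^*G$ in the completed local ring at that point. Grouping the terms under the minimal exponents, we can write it as
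$$\sum_{a\in \Sigma_S}u_ax^a,$$
where $\Sigma_S\subset\Z_{\geq0}^r$ is finite and the $u_a$ are units. Each monomial $x^a$ is a local equation of a divisor on $W$ supported on $D$.

Ideals generated by such monomials can be made locally principal by a finite sequence of blow-ups of strata \cite{G}. We do this for all pairs of monomials and all $S$. Let $W'\to W$ be the result, and let $D'$ be the reduced preimage of $D$.

Let $S'$ be a stratum of $D'$ which dominates $S$ and has the same codimension $r$. At its generic point, the $x_i$ are, up to units, monomials in the local equations of $D'$, and the matrix of exponents is invertible. Thus the $x^a$ with $a\in\Sigma_S$ remain distinct monomials, and they are now totally ordered by divisibility. It follows that the local equation of the pull back of $G$ is a monomial times a unit there.

Over the generic point of $S$, the morphism $W'\to W$ is pulled back from a proper birational toric morphism to $\mathbb A^r$. Hence every stratum of $D'$ dominating $S$ contains a stratum $S'$ of the above kind. We conclude that the part of the pull back of $G$ not supported on $D'$ contains no stratum of $D'$. This proves the log smooth case.

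In general, let $\Delta_{W'}+W_0'$ be the crepant pull back of $\Delta+X_0$, where $W'_0$ is the strict transform of $X_0$. Define $\Theta$ from $\Delta_{W'}$ by strictly increasing the coefficient of each exceptional divisor not in $D'$ to a number in $(0,1)$. Then $(W',\Theta+W_0')$ is an snc pair, and
$$K_{W'}+\Theta+W_0'\sim_{\Q,X}E\geq0,$$
where the components of $E$ are exactly these exceptional divisors. In particular, $E$ contains no lc center.

By Theorem \ref{mmp}(2), an MMP over $X$ contracts exactly $E$. Let $\pi:X'\to X$ be its output and $\Delta'$ the transform of $\Theta$. Each step is an isomorphism outside the transform of $E$, and so it is an isomorphism at the generic point of every lc center. This gives (2). The remaining exceptional divisors are components of $D'$ and dominate $T$. Hence (1) holds and the fiber of $X'$ over $0$ is irreducible.
\end{proof}

Taking $G=0$, we see that a dlt Calabi--Yau family satisfies the assumption on dlt blow-ups in Theorem \ref{main}.

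\section{Base loci along lc centers (Proof of Theorem \ref{base})}\label{basesec}

Decompose $L|_{X_\eta}$ as in Section \ref{prelim} and take closures. Since all fibers are irreducible, we obtain
$$L\sim_{\Q,T}2A+G_0,$$
where $A$ is ample over $T$ and $G_0\geq 0$ contains no horizontal lc center. Note that $G_0$ may contain lc centers lying in $X_0$. Replacing $A$ by a general effective representative, we may assume that the effective divisor
$$M=A+G_0$$
contains no horizontal lc center. It suffices to find an effective $G\sim_{\Q,T}M$ containing no lc center of $(X,\Delta+X_0)$.

For a small rational number $\epsilon>0$, the pair $(X,\Delta+\epsilon G_0)$ is dlt. Choose $0<\delta\ll\epsilon$ and a general effective $\Q$-divisor $H$ representing the relatively ample class $\epsilon A+\delta\Delta$. Then
$$\Theta=(1-\delta)\Delta+\epsilon G_0+H$$
is a klt boundary, it is big over $T$, and $K_X+\Theta\sim_{\Q,T}\epsilon M$. By Theorem \ref{mmp}(1), there is a sequence of $M$-negative divisorial contractions and flips over $T$,
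$$X=X^{(0)}\dashrightarrow X^{(1)}\dashrightarrow\cdots\dashrightarrow X^{(m)},$$
such that $M^{(m)}$ is semiample over $T$. Here superscripts denote transforms.

\medskip
\noindent\textbf{Claim.} For every $i$, the pair $(X^{(i)},\Delta^{(i)})\to T\ni0$ is a dlt Calabi--Yau family. The map $X\dashrightarrow X^{(i)}$ is an isomorphism at the generic point of every lc center of $(X,\Delta+X_0)$, and the transforms of these centers are all the lc centers of $(X^{(i)},\Delta^{(i)}+X^{(i)}_0)$.

\begin{proof}[Proof of Claim]
Assume the claim for $i$, and let $g:X^{(i)}\to Z$ be the next extremal contraction. Its exceptional locus is covered by curves on which $M^{(i)}$ is negative, so it lies in $\Supp M^{(i)}$. By induction, $M^{(i)}$ contains no horizontal lc center. Lemma \ref{vertical} then shows that $\Exc(g)$ contains no lc center of $(X^{(i)},\Delta^{(i)}+X^{(i)}_0)$.

The step $X^{(i)}\dashrightarrow X^{(i+1)}$ is an isomorphism outside $\Exc(g)$. It is crepant for $\Delta^{(i)}+X^{(i)}_0$, because $K_X+\Delta+X_0\sim_{\Q,T}0$. Hence the new pair is lc and has the same lc places, and the step is an isomorphism at the generic point of the center of each of them. In particular, the new pair is snc at these points, so it is dlt. Its fiber over $0$ is irreducible, since no divisor is extracted.
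\end{proof}

Since $M^{(m)}$ is semiample over the affine curve $T$, it is equivalent to an effective $\Q$-divisor $G^{(m)}$ containing no lc center of $(X^{(m)},\Delta^{(m)}+X^{(m)}_0)$. Take a common resolution $p:W\to X$, $q:W\to X^{(m)}$. The steps are $M$-negative, so
$$p^*M=q^*M^{(m)}+E,$$
where $E\geq0$ vanishes over the locus where $X\dashrightarrow X^{(m)}$ is an isomorphism. Put $G=p_*(q^*G^{(m)}+E)$. Then $G\geq 0$ and $G\sim_{\Q,T}M$. By the Claim, $G$ contains no lc center of $(X,\Delta+X_0)$. This gives the required decomposition $L\sim_{\Q,T}A+G$.

Finally, $X_0$ is itself an lc center of $(X,\Delta+X_0)$, and so is every lc center of $(X_0,\Delta_0)$. Restricting the decomposition to $X_0$ proves the last assertion of Theorem \ref{base}. \hfill$\square$

\section{Anticanonical models of special fibers}\label{mainsec}

\subsection{Fano type special fibers (Proof of Theorem \ref{main})}
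The idea is to express the Fano type property as the positivity of a divisor supported on the boundary, and to apply Theorem \ref{base} to that divisor.

\medskip
\noindent\emph{Step 1: reduction to a dlt family.}
Let $d:(X_d,\Delta_d)\to(X,\Delta)$ be the given dlt blow-up. Choose a klt boundary $\Gamma_\eta$ on $X_\eta$ with $-(K_{X_\eta}+\Gamma_\eta)$ ample. For small $\epsilon>0$, the crepant pull back of $(1-\epsilon)\Delta_\eta+\epsilon\Gamma_\eta$ is effective, because the exceptional divisors have coefficient $1$ in $\Delta_d$. The resulting pair is klt, and its anti-log canonical divisor is nef and big. Thus the generic fiber of $X_d$ is of Fano type.

Assertion (1) for $X_d$ implies (1) for $X$ by pushing forward. Then $X_0$ is normal, since $(X,X_0+\Gamma)$ is plt. Assertion (2) descends along the birational morphism $(X_d)_0\to X_0$. So we may assume that $(X,\Delta)\to T\ni0$ is a $\Q$-factorial dlt Calabi--Yau family.

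\medskip
\noindent\emph{Step 2: a positive divisor supported on the boundary.}
Since $X_\eta$ is of Fano type, we can write
$$-K_X\sim_{\Q,T}A+G,$$
where $A$ is ample over $T$, $G\geq0$, and $(X_\eta,G_\eta)$ is klt. Apply Lemma \ref{toroidal} to $G$, and put $D'=\lfloor\Delta'\rfloor$. The exceptional divisors of $\pi$ lie in $D'$, so
$$\pi^*(K_X+G)=K_{X'}+G'+F'$$
with $F'$ supported on $D'$. The components of $D'$ dominate $T$ and $(X_\eta,G_\eta)$ is klt. Hence all coefficients of $F'$ are less than $1$. We have
$$\Delta'-F'\sim_{\Q,T}-K_{X'}-F'\sim_{\Q,T}\pi^*A+G'.$$

As $X$ is $\Q$-factorial, there is an arbitrarily small effective exceptional $\Q$-divisor $N$ such that $A'=\pi^*A-N$ is ample over $T$. Put
$$L=\Delta'-F'-N.$$
For small $N$, the divisor $L$ is effective and $\Supp L=\Supp\Delta'$. Moreover $L\sim_{\Q,T}A'+G'$, and $G'$ contains no horizontal lc center.

\medskip
\noindent\emph{Step 3: perturbation of the boundary.}
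By Theorem \ref{base}, we have $L\sim_{\Q,T}A''+G''$, where $A''$ is ample over $T$ and $G''\geq0$ contains no lc center of $(X',\Delta'+X_0')$. For small $\epsilon>0$, put
$$\Gamma'=\Delta'-\epsilon L+\epsilon G''.$$
This divisor is effective. The pair $(X',\Delta'+X'_0+\epsilon G'')$ is dlt, and subtracting $\epsilon L$ lowers the coefficient of every component of $D'$. So $(X',X_0'+\Gamma')$ is dlt with reduced part $X_0'$, and hence it is plt. Furthermore,
$$-(K_{X'}+X_0'+\Gamma')\sim_{\Q,T}\epsilon A''$$
is ample over $T$. By adjunction, $X_0'$ is of Fano type.

Adding a general effective representative of $\epsilon A''$ to $\Gamma'$ gives assertion (1) on $X'$. Both assertions descend to $X$ as in Step 1. \hfill$\square$

\subsection{Boundedness (Proof of Corollary \ref{uniform})}
The fibers over a dense open set $T^\circ\subseteq T$ are of Fano type. Given a closed point $t\in T$, choose a smooth curve mapping to $T$ whose image contains $t$ and meets $T^\circ$. Theorem \ref{main}, applied to the base change, proves (1).

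Let $S\subseteq T$ be any closed subvariety. By (1), all closed fibers over $S$ are of Fano type, and hence so is the generic fiber over $S$. Choose a klt Calabi--Yau boundary on it. Spreading this boundary out gives (2), with some integer $N_S$, over a dense open subset of $S$. Noetherian induction proves (2).

Let $Y_t$ be the anticanonical model of $X_t$. It is a klt Fano variety by \cite[Theorem 1.1]{CHP}. The map $X_t\dashrightarrow Y_t$ is a birational contraction, and it is crepant for $\Gamma_t$ and its push forward. All log discrepancies of $(X_t,\Gamma_t)$ are positive multiples of $1/N$. Therefore all log discrepancies of $Y_t$ are at least $1/N$. Fano varieties of fixed dimension with this property form a bounded family \cite[Theorem 1.1]{B2}, which proves (3). \hfill$\square$

\subsection{Singularities of anticanonical models}
The same argument compares discrepancies. Let $(X,\Delta)\to T$ be a log smooth Calabi--Yau family over a smooth curve. An lc place $E$ of $(X,\Delta)$ appears after finitely many blow-ups of strata. On such a blow-up, its generic fiber $E_\eta$ is a divisor over $X_\eta$, and each component $E_0$ of its fiber over $0\in T$ is a divisor over $X_0$.

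\begin{corollary}\label{improve}
In this situation, suppose that $X_\eta$ is of Fano type. Let $Y_\eta$ and $Y_0$ be the anticanonical models of $X_\eta$ and $X_0$. Then
$$a(E_0;Y_0,0)\ \geq\ a(E_\eta;Y_\eta,0).$$
\end{corollary}

\begin{proof}
For $s\in\{\eta,0\}$, let $\sigma_s$ be the infimum of $\ord_{E_s}G$ over all effective $G\sim_\Q-K_{X_s}$. This is the coefficient of $E_s$ in the negative part of the birational Zariski decomposition of $-K_{X_s}$, whose positive part is the pull back of $-K_{Y_s}$. Therefore
$$a(E_s;Y_s,0)=a(E_s;X_s,0)-\sigma_s.$$
By adjunction, $a(E_s;X_s,0)$ does not depend on $s$. So we must show that $\sigma_0\leq\sigma_\eta$.

Fix $\epsilon>0$. Write $-K_X\sim_{\Q,T}A+G$ near $0$, with $A$ ample over $T$, $G\geq0$ and $\ord_EG\leq\sigma_\eta+\epsilon$. Apply the log smooth case of Lemma \ref{toroidal}, and blow up further strata until $E$ is a divisor on $X'$. Write $\pi^*G=G'+F$ as in that lemma. Write $\pi^*A=A'+N$ with $A'$ ample over $T$, where $N\geq0$ is exceptional and $\ord_EN\leq\epsilon$.

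By Theorem \ref{base}, $A'+G'$ is equivalent over $T$ to an effective $\Q$-divisor $M$ containing no lc center of $(X',\Delta'+X_0')$. Then $(M+F+N)|_{X_0'}$ is an effective representative of the pull back of $-K_{X_0}$. Its coefficient along $E_0$ is $\ord_E(F+N)\leq\sigma_\eta+2\epsilon$.
\end{proof}

\subsection{Open Calabi--Yau varieties}

\begin{corollary}\label{affine}
Let $(X,\Delta)\to T$ be a log smooth Calabi--Yau family with $\Delta$ reduced, and put $U_t=X_t\setminus\Delta_t$. If $U_\eta$ is affine, then every closed fiber $X_t$ is of Fano type and every ring $\OO(U_t)$ is finitely generated. Moreover, $U_t\to\Spec\OO(U_t)$ is a birational morphism to a klt variety.
\end{corollary}

\begin{proof}
Embed $U_\eta$ as a closed subvariety of an affine space, and let $\overline U$ be its projective closure. Take a log resolution $p:W\to X_\eta$ which also dominates $\overline U$. Let $P$ be the pull back to $W$ of the hyperplane at infinity. It is big and base point free, and $\Supp P=p^{-1}(\Delta_\eta)$. Let $P'\in|P|$ be general, and let $\Delta_W$ be the crepant pull back of $\Delta_\eta$.

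Every component of $\Delta_W$ with coefficient $1$ lies in $\Supp P$. Hence, for small $\epsilon>0$, the divisor
$$p_*(\Delta_W-\epsilon P+\epsilon P')$$
is an effective, big, klt Calabi--Yau boundary. So $X_\eta$ is of Fano type, and by Corollary \ref{uniform} so is every $X_t$.

Since $\Delta_t\sim_\Q-K_{X_t}$, the ring $R=\bigoplus_{m\geq0}H^0(\OO_{X_t}(m\Delta_t))$ is finitely generated, and $\Proj R$ is the klt anticanonical model $Y_t$. If $s\in R_1$ is the section defining $\Delta_t$, then $\OO(U_t)=R[s^{-1}]_0$. Thus $\Spec\OO(U_t)$ is a dense open subset of $Y_t$.
\end{proof}

\section{Comparison between specialization and deformation}\label{examples}

The first example shows that the converse of Theorem \ref{main} fails, even for smooth threefolds with a smooth anticanonical divisor.

\begin{exampleint}\label{notopen}
Let $S_0\subset\PP^3$ be a smooth quartic surface containing two disjoint lines $\ell$ and $\ell'$, and let $H$ be the hyperplane class. The linear system
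$$|3H-2\ell-\ell'|=|2(H-\ell)+(H-\ell')|$$
is base point free and has self-intersection $8$. A general member $C_0$ is a smooth curve of degree $9$ and genus $5$. The class $N=4H-C_0=H+2\ell+\ell'$ satisfies
$$N^2=0,\qquad N\cdot H=7,\qquad N\cdot\ell=-3,\qquad N\cdot\ell'=-1.$$

The deformations of $S_0$ on which $H$ and $N$ remain algebraic form a smooth family whose very general member has Picard number $2$. Since $H^1(\OO_{S_0}(H))=H^1(\OO_{S_0}(C_0))=0$, the embedding and the curve deform along with the surface. So there is a family $C_t\subset S_t\subset\PP^3$ of smooth curves on smooth quartics, over a smooth connected curve $T$, which contains $(C_0,S_0)$ and a member $(C_1,S_1)$ of Picard number $2$.

Let $X_t$ be the blow-up of $\PP^3$ along $C_t$, with exceptional divisor $E_t$, and let $\Delta_t\simeq S_t$ be the strict transform of $S_t$. This is a log smooth Calabi--Yau family, and $\Delta_t|_{\Delta_t}=N$.

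\emph{The fiber $X_0$ is of Fano type.} The divisor $C_0+2\ell+\ell'$ is cut out on $S_0$ by a cubic surface. This gives an effective divisor $Q\sim3H-E_0$ not containing $\Delta_0$. For small $\epsilon>0$, the pair $(X_0,(1-\epsilon)\Delta_0+\epsilon Q)$ is klt, and its anti-log canonical class $\epsilon H$ is nef and big.

\emph{The fiber $X_1$ is not of Fano type.} Let $aH+bN\in\Pic S_1$ with $a,b\in\Q$. Transporting this class to $S_0$ and intersecting with $\ell$, $\ell'$ and $H$, we find that $a-3b$, $a-b$ and $4a+7b$ are integers. Hence $2b$ and $11b$ are integers, and so $a,b\in\Z$. The equation $4a^2+14ab=-2$ has no integer solution, so $S_1$ contains no negative curve. By Riemann--Roch, $N$ is effective on $S_1$, and hence it is nef. It follows that $-K_{X_1}\sim\Delta_1$ is nef with $(-K_{X_1})^3=N^2=0$. Thus $-K_{X_1}$ is not big.

By Theorem \ref{main}, the geometric generic fiber is not of Fano type either.
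\end{exampleint}

The last two examples concern the hypotheses of our theorems.

\begin{exampleint}
The assumption on the dlt blow-up in Theorem \ref{main} cannot be dropped. Let
$$X=\{x^3+y^3+z^3+tw^3=0\}\subset\PP^3\times\mathbb A^1,\qquad\Delta=\{w=0\}.$$
Then $K_X+\Delta$ is trivial over $\mathbb A^1$, the pair $(X,\Delta+X_0)$ is lc, and $X_0$ is irreducible. The generic fiber is a smooth cubic surface. But $X_0$ is a cone over an elliptic curve, so it is not of Fano type. Its vertex is an lc center that lies in no horizontal one.
\end{exampleint}

\begin{exampleint}\label{notcy}
The condition $K_X+\Delta\sim_{\Q,T}0$ in Theorem \ref{base} cannot be dropped. Let $S$ be the blow-up of $\PP^2$ at a point, with exceptional curve $E$. Put $X=S\times T$, and let $L$ be the pull back of a line. Let $\Delta_t$ be a union of two smooth very ample curves meeting transversally. Choose these curves so that their intersection avoids $E$ for general $t$ and meets $E$ for $t=0$. Then $(X,\Delta)$ is log smooth over $T$ and $\B_+(L|_{X_t})=E$ for every $t$. This locus contains an lc center of the special fiber, but no lc center of the generic fiber.
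\end{exampleint}

\end{document}
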